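\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hZ}{\widehat{Z}}

\title{Ramified line bundles, residue conditions\\ and the index of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the index of a Dirac operator twisted by a real line bundle ramified along a closed submanifold of codimension two, in all dimensions $n\geq3$, for every elliptic residue condition, and with no orientability assumption. Index and spectral flow formulas for the operators attached to non-degenerate ${\bf Z}/2$ harmonic spinors follow.
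\end{abstract}

\section{Introduction}

${\bf Z}/2$ harmonic spinors were discovered by Taubes (cf.\ \cite{Ta}) as limits of diverging sequences of solutions to equations of gauge theory. They have since been met in calibrated geometry too. Let us describe the operator that defines them.

Let $X$ be a closed Riemannian manifold of dimension $n\geq3$. Let $S=S^+\oplus S^-$ be a ${\bf Z}_2$-graded Hermitian Clifford module on $X$ with a unitary Clifford connection $\nabla$, and let $D$ be its Dirac operator. Let $Z\subset X$ be a closed submanifold of codimension two. A Euclidean line bundle $\fl$ on $X\setminus Z$ is {\it ramified} along $Z$ if its monodromy around every meridian is $-1$. Since $\fl$ is flat, $D$ induces
\begin{align}\label{1.1}
D_\fl^+:\Gamma(X\setminus Z,S^+\otimes\fl)\longrightarrow\Gamma(X\setminus Z,S^-\otimes\fl).
\end{align}
A ${\bf Z}/2$ harmonic spinor is a solution of $D_\fl\Phi=0$ in the Sobolev space $H^1$.

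On $H^1$ the operator (\ref{1.1}) has an infinite dimensional cokernel. To make it Fredholm one admits sections growing like $r^{-1/2}$, where $r$ is the distance to $Z$, and restricts the coefficient of $r^{-1/2}$, called the {\it residue}. Bera and Walpuski \cite{BW} developed the analysis of such residue conditions in all dimensions. They describe the Fredholm extensions, and study both spectral and local conditions.

The index has been computed in particular situations. Yang \cite{Y} treated spin Dirac operators in even dimensions under special boundary conditions. Takahashi \cite{T1,T2} treated the conditions coming from deformations of $Z$ in dimensions three and four; for this deformation theory see also \cite{P,HPW}. Haydys, Mazzeo and Takahashi \cite{HMT} allowed $Z$ to be a graph in a three-manifold. The edge index theorem of Albin and Gell-Redman \cite{AG} requires a spectral gap on the links, which fails here.

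This leaves the problem of finding the index for a general residue condition. We solve it for all elliptic conditions along a smooth branching locus (Theorem \ref{main}); singular loci are not considered. For instance, if $X$ is even dimensional and spin, $S$ is the spinor bundle twisted by $E$, and the residue is required to lie in an elliptic subbundle $V$, then
\begin{align}\label{1.2}
\ind D^+_V=\int_X\widehat A(TX)\ch(E)+\frac12\int_Z\widehat A(TZ)\ch(E)\tanh\frac e4+\frac12\ind\sigma_V.
\end{align}
Here $e$ is the twisted Euler class of the normal bundle, and $\sigma_V$ is an explicit elliptic symbol on the double cover $\hZ$ of coorientations of $Z$.

A coorientation singles out one local condition, and we show that it has the index of a smooth Dirac operator. Without a coorientation there may be no elliptic local condition at all. We get around this by observing that, near $Z$, a suitable multiple of $S\otimes\fl$ is a direct image from the double cover.

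Section 2 sets up residue conditions and states the index formula. Section 3 contains its proof, and Section 4 the applications to ${\bf Z}/2$ harmonic spinors.

\section{Residue conditions and the index formula}

We introduce the residue bundle in Section 2.1 and residue conditions in Section 2.2, following \cite{BW} up to notation. The theorem is stated in Section 2.3.

\subsection{The residue bundle}

Let $\pi:N\to Z$ be the normal bundle and $r$ the length function on $N$. For small $\delta>0$ we regard $U=\{r<4\delta\}$ as a neighborhood of $Z$ in $X$. Parallel transport along normal geodesics identifies $S|_U$ with $\pi^*(S|_Z)$. We extend $\fl$ from $U\setminus Z$ to $N\setminus Z$.

Write $c$ for Clifford multiplication, with $c(v)^2=-|v|^2$. A local orthonormal frame $e_1,e_2$ of $N$ gives a fiber coordinate $z=x_1+ix_2=re^{i\theta}$ and an involution
\begin{align}
\omega=i\,c(e_1)c(e_2),
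\end{align}
which depends only on the orientation of the frame. It commutes with $c(TZ)$ and anticommutes with $c(N)$. The connection $\nabla^0=\frac12(\nabla+\omega\nabla\omega)$ on $S|_Z$ is globally defined and is compatible with $\nabla^{TZ}\oplus\nabla^N$.

Let $f_j$ be an orthonormal frame of $TZ$, with horizontal lifts $f_j^H$. On $N\setminus Z$ set
\begin{align}\label{2.2}
D_N=D^v+D^h,\qquad D^v=c(e_1)\partial_{x_1}+c(e_2)\partial_{x_2},\qquad D^h=\sum_jc(f_j)\nabla^0_{f_j^H}.
\end{align}
The operators $D^v$ and $D^h$ are formally self-adjoint and anticommute. On $U\setminus Z$, the difference $D_\fl-D_N$ is the twist by $\fl$ of a smooth first order operator on $U$ whose principal symbol vanishes along $Z$.

On a fiber of $N$, a section of $S\otimes\fl$ is a function that changes sign under $\theta\mapsto\theta+2\pi$. It is a sum of Fourier modes
\begin{align}\label{2.3}
r^{-1/2}e^{im\theta}e^{-i\omega\theta/2}u_m(r),\qquad m\in{\bf Z}.
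\end{align}
From $D^v=c(\partial_r)(\partial_r+i\omega r^{-1}\partial_\theta)$ and $c(\partial_r)=c(e_1)e^{i\omega\theta}$, we see that $D^v$ acts on $u_m$ as
\begin{align}\label{2.4}
c(e_1)\left(\partial_r-\frac{m\omega}{r}\right).
\end{align}
The operator $D^h$ also preserves each mode.

The mode $m=0$ is independent of the frame. The {\it residue bundle} $\check S=\check S^+\oplus\check S^-$ has as fiber at $y\in Z$ the space of sections $e^{-i\omega\theta/2}s$, $s\in S_y$, on the unit circle of $N_y$, with the $L^2$ metric. It inherits a connection, the action $c(TZ)$, the local involution $\omega$, and the parallel endomorphism $J=c(\partial_r)$. Let $\check D=\sum c(f_j)\nabla_{f_j}$ be its Dirac operator and set
\begin{align}
A=J^{-1}\check D,\qquad A^+=A|_{\check S^+}.
\end{align}
Then $A$ is elliptic and self-adjoint, preserves the grading, and anticommutes with $\omega$. For a section $u$ of $\check S$ over $[0,\infty)\times Z$,
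\begin{align}\label{2.6}
D_N(r^{-1/2}u)=r^{-1/2}J(\partial_r+A)u.
\end{align}

\subsection{Elliptic residue conditions}

Let $\Pi$ be the projection onto the mode $m=0$. Fix a cut-off function $\chi(r)$ supported in $U$ and equal to $1$ near $Z$. Let $H^1_0$ be the $H^1$ closure of the smooth sections with compact support in $X\setminus Z$. We denote by $\cH=\cH^+\oplus\cH^-$ the Hilbert space of sections $\phi$ of $S\otimes\fl$ such that
\begin{align}
(1-\chi)\phi\in H^1_0,\qquad(1-\Pi)\chi\phi\in H^1_0,\qquad u=r^{1/2}\Pi\chi\phi\in H^1([0,\infty)\times Z,\check S).
\end{align}
The residue $\res\phi=u(0)$ is a bounded surjection from $\cH$ to $H^{1/2}(Z,\check S)$.

Put $\cB=H^{1/2}(Z,\check S^+)$. Let $P$ be the spectral projection of $A^+$ for $[0,\infty)$, and let $Q=1-P$. We call a closed subspace $R\subset\cB$ an {\it elliptic residue condition} if
\begin{align}
Q|_R:R\longrightarrow Q\cB
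\end{align}
is Fredholm. We write $D_R^+$ for $D^+_\fl$ acting from $\{\phi\in\cH^+:\res\phi\in R\}$ to $L^2$. The choice $R=Q\cB$ is the Atiyah-Patodi-Singer condition, indicated by the subscript APS.

For $0\neq\xi\in T^*Z$, let $E(\xi)\subset\check S^+$ be the positive eigenspace of the symbol $a(\xi)=iJ^{-1}c(\xi)$ of $A^+$. A subbundle $V\subset\check S^+$ is {\it elliptic} if
\begin{align}\label{2.9}
\check S^+=V\oplus E(\xi)\qquad\mbox{for all }\xi\neq0.
\end{align}
Since $Q$ is a pseudodifferential projection whose symbol has kernel $E(\xi)$, the space $R=H^{1/2}(Z,V)$ is then an elliptic residue condition. We call it {\it local}, and write $D_V^+$ for $D_R^+$.

\subsection{The index formula}

Let $q:\hZ\to Z$ be the double cover of orientations of $N$. On $\hZ$ the involution $\omega$ is globally defined. Let $W=W^+\oplus W^-\subset q^*\check S$ be its $+1$ eigenbundle. As $a(\xi)$ anticommutes with $\omega$, the bundle $W^+$ satisfies (\ref{2.9}). Hence for an elliptic $V$ the projection along $E(\xi)$ is an isomorphism
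\begin{align}
\sigma_V(\xi):q^*V\longrightarrow W^+.
\end{align}
This is an elliptic symbol on the closed manifold $\hZ$. Its index $\ind\sigma_V$ is given by the Atiyah-Singer formula \cite{AS}.

Let $o_X,o_Z,o_N$ be the real orientation line bundles, and let $e\in H^2(Z,o_N)$ be the Euler class of $N$. Let $\alpha\in\bigoplus_jH^{n-2j}(X,o_X)$ be the Atiyah-Singer class of $D^+$, so that
\begin{align}\label{2.11}
\ind(D^+\otimes F)=\int_X\alpha\,\ch(F)
\end{align}
for all complex vector bundles $F$ on $X$. Set
\begin{align}\label{2.12}
I=\int_X\alpha+\int_Z\alpha\,\frac{\cosh(e/2)-1}{e}.
\end{align}
The last integral is defined because the series is odd in $e$ and $o_X|_Z=o_Z\otimes o_N$. Finally, let $\overline\eta=\frac12(\eta+\dim\ker)$ be the reduced $\eta$ invariant of \cite{APS}.

\begin{thm}\label{main}
For every elliptic residue condition $R$, the operator $D_R^+$ is Fredholm and
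\begin{align}\label{2.13}
\ind D_R^+=I-\overline\eta(A^+)+\ind(Q|_R).
\end{align}
For every elliptic subbundle $V\subset\check S^+$,
\begin{align}\label{2.14}
\ind D_V^+=I+\frac12\ind\sigma_V.
\end{align}
\end{thm}

\begin{Rem}
None of $X$, $Z$, $N$ has to be orientable, and $n$ may be odd. An ungraded Clifford module is covered by taking $S^+=S^-$. In the spin case $\alpha=\widehat A(TX)\ch(E)$, and (\ref{2.14}) becomes (\ref{1.2}).
\end{Rem}

\begin{Rem}
Reducing (\ref{2.13}) mod ${\bf Z}$ gives $\overline\eta(A^+)\equiv I$. Congruences of this Rokhlin type, with the same term $\tanh(e/4)$, were obtained by Zhang \cite{Z} from adiabatic limits on circle bundles.

By (\ref{2.14}), an elliptic subbundle can exist only if $2I\in{\bf Z}$. For the spin Dirac operator on $S^4$ and a standard ${\bf RP}^2\subset S^4$, the normal Euler number is $\pm2$, so $I=\pm\frac14$ and there is none.
\end{Rem}

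\section{A proof of Theorem \ref{main}}

Section 3.1 establishes the Fredholm property and the effect of changing the residue condition. Section 3.2 solves a model problem on a sphere bundle. Section 3.3 uses it to replace a multiple of $D_\fl$ by a smooth operator on $X$. Section 3.4 concludes.

\subsection{Basic properties of the index}

\begin{lemma}\label{modes}
{\rm (i)} The inclusion $\cH\subset L^2$ is compact.

{\rm (ii)} Let $\psi\in L^2$ vanish near the outer boundary of $U$, with $\Pi\psi=0$ and $D_N\psi\in L^2$ on $U\setminus Z$. Then $\psi\in H^1_0$ and
\begin{align}\label{3.1}
\|\psi\|_{H^1}\leq C(\|D_N\psi\|+\|\psi\|).
\end{align}
\end{lemma}

{\it Proof.} On antiperiodic functions $\|\partial_\theta\phi\|\geq\frac12\|\phi\|$. Hence $\|\phi/r\|_{L^2(U)}\leq C\|\phi\|_{H^1}$ on $H^1_0$. Together with Rellich's lemma away from $Z$ and on the cylinder, this gives (i).

The difference $D_N^2-\nabla^{0*}\nabla^0$ has order one, with coefficients smooth across $Z$. Integration by parts therefore gives (\ref{3.1}) for compactly supported sections on $U\setminus Z$. It remains to show that $D_N$ is essentially self-adjoint on $(1-\Pi)C_c^\infty(N\setminus Z)$.

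For this we may pass to $\hZ$. On the mode $m$, the operator $D^h$ is a Dirac operator on $\hZ$. Decompose into modes $m\neq0$ and into the finite dimensional eigenspaces of $(D^h)^2$. On each summand $D_N$ is the ordinary differential operator (\ref{2.4}) plus a constant Hermitian matrix. Since $r^{-|m|}$ is not square integrable near $0$, Weyl's limit point criterion shows that it is essentially self-adjoint on $C_c^\infty(0,\infty)$. The same then holds for the orthogonal sum.\ \ Q.E.D.

\medskip
Consider a first order elliptic operator $T$ on the complement of $Z$ in a closed manifold containing $U$, acting between bundles identified with $S^\pm\otimes\fl$ on $U\setminus Z$. We call $T$ {\it admissible} if near $Z$
\begin{align}\label{3.2}
|(T-D_N)\phi|\leq C(r|\nabla\phi|+|\phi|).
\end{align}
The operator $D_\fl^+$ is admissible. The definitions of Section 2.2 apply to any such $T$.

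The next lemma is the analogue of the Agranovich-Dynin formula for boundary problems. For boundary problems on the cylinder we refer to \cite{APS,BB}.

\begin{lemma}\label{fred}
If $T$ is admissible and $R$ is elliptic, then $T_R$ is Fredholm and
\begin{align}\label{3.3}
\ind T_R=\ind T_{\rm APS}+\ind(Q|_R).
\end{align}
The index is constant along affine paths of admissible operators.
\end{lemma}

{\it Proof.} For a compactly supported $H^1$ section $u$ on $[0,\infty)\times Z$,
\begin{align}\label{3.4}
\|(\partial_r+A)u\|^2=\|\partial_ru\|^2+\|Au\|^2-\langle Au(0),u(0)\rangle.
\end{align}
Moreover $r|\nabla(r^{-1/2}u)|\leq r^{-1/2}(r|\nabla u|+C|u|)$. Thus $T:\cH^+\to L^2$ is bounded, and for $\phi$ supported in $\{r\leq\varepsilon\}$,
\begin{align}\label{3.5}
\|(T-D_N)\phi\|\leq C\varepsilon\|\phi\|_\cH+C\|\phi\|.
\end{align}
Cut off $\phi$ near $Z$, apply (\ref{3.4}) to $u$ and to $Qu$, and use (\ref{3.1}), (\ref{3.5}) and interior ellipticity. We obtain, for every $\varepsilon>0$,
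\begin{align}
\|\phi\|_\cH&\leq C\left(\|T\phi\|+\|\phi\|+\|P\res\phi\|_\cB\right),\label{3.6}\\
\|Q\res\phi\|_\cB&\leq\varepsilon\|\phi\|_\cH+C_\varepsilon\left(\|T\phi\|+\|\phi\|\right).\label{3.7}
\end{align}

The natural map $j:P\cB\to\cB/R$ has kernel $R\cap P\cB$ and cokernel $\cB/(R+P\cB)$, as does $Q|_R$. So it is Fredholm with the same index. For $0\leq s\leq1$ define
$$\mathcal T_s:\cH^+\to L^2\oplus\cB/R,\qquad \mathcal T_s\phi=\left(T\phi,\ (P+sQ)\res\phi\ {\rm mod}\ R\right).$$
By (\ref{3.6}), (\ref{3.7}) and Lemma \ref{modes}(i), each $\mathcal T_s$ has closed range and finite dimensional kernel. Its index in ${\bf Z}\cup\{-\infty\}$ is therefore constant in $s$, and along affine paths of admissible $T$. Since $\res$ is onto, $\ind\mathcal T_1=\ind T_R$. Likewise $\mathcal T_0=(1\oplus j)\circ(T,P\res)$ has index $\ind T_{\rm APS}+\ind j$. This proves (\ref{3.3}).

To see that $\ind T_{\rm APS}$ is finite, we may assume $T=D_N$ near $Z$, after an affine deformation in a small tube. Let $\psi\in L^2$ be orthogonal to the range. It is smooth off $Z$ and solves $D_N\psi=0$ near $Z$. By Lemma \ref{modes}(ii), $(1-\Pi)\psi$ is of class $H^1_0$ there. By (\ref{2.6}), $r^{1/2}\Pi\psi$ is a weak solution of the adjoint Atiyah-Patodi-Singer problem on the cylinder, and so is of class $H^1$. The orthogonal complement of the range is thus a closed subspace of $L^2$ contained in $\cH$. By the closed graph theorem and Lemma \ref{modes}(i), it is finite dimensional.\ \ Q.E.D.

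\subsection{A model on a sphere bundle}

Here we work over $\hZ$, where $q^*N$ is a complex line bundle. Let $q:\widehat U\to U$ be the corresponding double cover. Declaring the local sections $e^{-i\theta/2}$ to be smooth frames extends $q^*\fl\otimes{\bf C}$ to a Hermitian line bundle $M$ on $\widehat U$.

The part of $q^*S\otimes M$ on which $\omega=1$ is $\pi^*W$. Clifford multiplication by normal vectors then identifies $q^*S\otimes M$ with $\Lambda^{0,*}\otimes\pi^*W$, where $\Lambda^{0,*}$ denotes antiholomorphic forms along the fibers. Since $e^{-i\theta/2}=r^{1/2}z^{-1/2}$, the operator $D_N$ takes the form
\begin{align}\label{3.8}
D_\rho=\sqrt2\left(\overline\partial_\rho+\overline\partial_\rho^*\right)+D^h,\qquad\overline\partial_\rho=\rho\,\overline\partial\,\rho^{-1},
\end{align}
with $\rho=r^{-1/2}$ and $\overline\partial$ the fiberwise Dolbeault operator.

Let $Y={\bf P}(q^*N\oplus{\bf C})$, with a rotation invariant metric on the fibers that is Euclidean on $\widehat U$. The bundle $\Lambda^{0,*}\otimes\pi^*W$, with its total grading, and the operator $D^h$ extend naturally to $Y$. From now on let $\rho$ be a smooth positive function of $r>0$, equal to $r^{-1/2}$ for $r\leq\delta$ and to $1$ for $r\geq2\delta$. Then (\ref{3.8}) defines an admissible operator $D_\rho^+$ on $Y\setminus\hZ$. The constant weight $1$ gives a smooth elliptic operator $D_1^+$ on $Y$.

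\begin{lemma}\label{model}
$\ind(D_\rho^+)_{W^+}=\ind D_1^+$.
\end{lemma}

{\it Proof.} By (\ref{2.6}), the boundary term in Green's formula is $-\langle J\res\phi,\res\psi\rangle$. The condition adjoint to $W^+$ is therefore $(JW^+)^\perp\cap\check S^-=W^-$. This is a local elliptic boundary condition on the cylinder, so its weak solutions are of class $H^1$. As at the end of the proof of Lemma \ref{fred}, it follows that the index on the left is the graded dimension of
$$K=\{\phi\in\cH:\ D_\rho\phi=0,\ \omega\res\phi=\res\phi\}.$$

The vertical and horizontal terms in (\ref{3.8}) anticommute. Hence, as in (\ref{3.4}),
$$\|D_\rho\phi\|^2=2\|(\overline\partial_\rho+\overline\partial_\rho^*)\phi\|^2+\|D^h\phi\|^2-\langle A\res\phi,\res\phi\rangle.$$
This holds for sums of a compactly supported smooth section and a section $r^{-1/2}u$ with $u$ smooth, and extends to $\cH$ by density. For $\phi\in K$ the last term vanishes, because $A$ anticommutes with $\omega$. So both terms of (\ref{3.8}) annihilate $\phi$.

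Write $\phi=\phi_0+\phi_1$ according to form degree, and restrict to a fiber on which $\phi$ is square integrable. The function $\rho^{-1}\phi_0$ is holomorphic on ${\bf P}^1\setminus\{0\}$. As $r^{-3/2}\notin L^2(r\,dr)$ near $0$, it extends over $0$ and is constant. The form $\rho\phi_1$ is antiholomorphic, with at most a simple pole at $0$ for the same reason, and so vanishes. Thus
$$K=\{\rho\,\pi^*w:\ w\in\Gamma(\hZ,W),\ \check Dw=0\}.$$
The same argument with weight $1$ gives $\ker D_1=\{\pi^*w:\check Dw=0\}$. The two graded spaces are isomorphic.\ \ Q.E.D.

\subsection{Removing the ramification}

The bundle $o_N$ is pulled back from a real projective space. Clifford multiplication by unit vectors therefore trivializes $o_N\otimes{\bf C}^k$ for some $k\geq1$. Since $q_*{\bf C}={\bf C}\oplus(o_N\otimes{\bf C})$, we can fix a unitary isomorphism
\begin{align}\label{3.9}
{\bf C}^{2k}\simeq q_*{\bf C}^k
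\end{align}
over $Z$, and pull it back to $U$. (Passing to a multiple in order to remove a $2$-torsion obstruction is also the device used by Savin and Sternin \cite{SS} for spectral subspaces on closed manifolds.)

By (\ref{3.9}), sections of $(S\otimes\fl)^{\oplus2k}$ on $U\setminus Z$ are the same as sections of $q^*(S\otimes\fl)^{\oplus k}$ on $\widehat U\setminus\hZ$. The two descriptions use different flat connections on ${\bf C}^{2k}$. Their model operators differ by a bounded term of order zero, so they give the same space $\cH$, the same residues and the same admissible operators. Set
$$T=(D_\fl^+)^{\oplus2k},\qquad V_*=q_*(W^+)^{\oplus k}\subset(\check S^+)^{\oplus2k}.$$
The subbundle $V_*$ is elliptic.

\begin{prop}\label{smooth}
$\ind T_{V_*}=2kI$.
\end{prop}

{\it Proof.} Let $F$ be the smooth bundle on $X$ obtained by gluing $\fl\otimes{\bf C}^{2k}$ on $X\setminus Z$ to $q_*M^{\oplus k}$ on $U$ by means of (\ref{3.9}). Let $T'=D^+\otimes F$. We first show that
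\begin{align}\label{3.10}
\ind T_{V_*}=\ind T'.
\end{align}

On $U$ the symbols of $T$, $T'$, $(D_\rho^+)^{\oplus k}$ and $(D_1^+)^{\oplus k}$ agree up to $O(r)$. Take $\delta$ small. By Lemma \ref{fred} and the homotopy invariance of the usual index, we may assume that
$$T=(D_\rho^+)^{\oplus k},\quad T'=(D_1^+)^{\oplus k}\quad\mbox{on }\{r\leq3\delta\},\qquad T=T'\quad\mbox{outside }\{r<2\delta\}.$$

We use the cut-and-paste unitary from the proof of the relative index theorem in \cite{Bu}. Choose smooth real functions $f,g$ of $r$ with $f^2+g^2=1$, such that $f=1$ for $r\leq2\delta$ and $g=1$ for $r\geq3\delta$. For $\phi$ on $X$ and $\psi$ on $Y$, put
$$G(\phi,\psi)=(g\phi+f\psi,\ -f\phi+g\psi).$$
The map $G$ is invertible on $L^2$. It carries the domain of $T_{V_*}\oplus(D_1^+)^{\oplus k}$ onto that of $T'\oplus(D_\rho^+)_{W^+}^{\oplus k}$. It intertwines these operators up to a bounded term of order zero, which is compact on the domain by Lemma \ref{modes}(i). Their indices are therefore equal, and Lemma \ref{model} gives (\ref{3.10}).

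We next compute $\ch(F)$. Give $M$ a unitary connection equal to the flat one for $r\geq\delta$, and write its first Chern form as $\tau/2$. Off $\hZ$ the bundle $M^2$ has a canonical parallel unit section ${\bf 1}$, and $r{\bf 1}$ is $z$ times the smooth frame $e^{-i\theta}{\bf 1}$. Hence $\tau$ is a Thom form for $q^*N$.

On $\delta\leq r\leq2\delta$, interpolate between the two flat connections on ${\bf C}^{2k}$ given by (\ref{3.9}), and tensor with $\fl$. This completes a connection on $F$ that is flat for $r\geq2\delta$. The same interpolation defines a connection on the trivial bundle ${\bf C}^{2k}$ over all of $X$, flat outside this shell. So the shell contributes an exact form in positive degrees, and
$$\ch(F)=2k+k\,q_*(\exp(\tau/2)-1)\quad\mbox{in }H^*(X,{\bf R}).$$
By (\ref{2.11}),
$$\ind T'=2k\int_X\alpha+k\int_{\hZ}\alpha\,\frac{\exp(e/2)-1}{e}.$$
The deck transformation of $\hZ$ changes the sign of $e$ and of the identification $q^*o_X\simeq o_{\hZ}$. Only the odd part $(\cosh(e/2)-1)/e$ of the series contributes, and the right hand side is $2kI$.\ \ Q.E.D.

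\subsection{Proof of the index formula}

The two flat connections in (\ref{3.9}) give two operators on $(\check S^+)^{\oplus2k}$,
$$A_0=(A^+)^{\oplus2k},\qquad A_1=q_*\widehat A^{\oplus k},$$
where $\widehat A$ is the lift of $A^+$ to $\hZ$. Let $Q_0$, $Q_1$ and $\widehat Q$ be the negative spectral projections of $A_0$, $A_1$ and $\widehat A$. Let $R_0$ and $R_1$ be the ranges of $Q_0$ and $Q_1$ in $H^{1/2}$. We shall apply Lemma \ref{fred} to $T$ with $A_1$ as the reference operator.

Since $\omega$ anticommutes with $\widehat A$, we have $\eta(\widehat A)=0$. For $v$ in the range of $\widehat Q$, the section $v+\omega v$ takes values in $W^+$ and $\widehat Q(v+\omega v)=v$. So $\widehat Q|_{W^+}$ is onto, and its kernel consists of the sections of $W^+$ in $\ker\widehat A$. The deck transformation commutes with $\widehat A$ and anticommutes with $\omega$, so this kernel has dimension $\frac12\dim\ker\widehat A$. Hence $\ind(Q_1|_{V_*})=\overline\eta(A_1)$. By (\ref{3.3}) and Proposition \ref{smooth},
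\begin{align}\label{3.11}
\ind T_{R_1}=2kI-\overline\eta(A_1).
\end{align}

Put $A_t=(1-t)A_0+tA_1$. The index of $Q_1:R_0\to R_1$ is the spectral flow of this path (cf.\ \cite{BoW}). By \cite{APS}, $\overline\eta(A_1)-\overline\eta(A_0)$ equals the spectral flow plus the integral of a local density. That density is a constant multiple of the coefficient of $s^{-1/2}$ in the small time expansion of
$$\operatorname{tr}\left[\dot A_te^{-sA_t^2}\right](y,y).$$
It vanishes pointwise, since near each $y\in Z$ the involution $\omega$ anticommutes with $A_t$ and $\dot A_t$. Therefore, by (\ref{3.3}) and (\ref{3.11}),
$$2k\ind D^+_{\rm APS}=\ind T_{R_0}=\ind T_{R_1}+\overline\eta(A_1)-\overline\eta(A_0)=2k\left(I-\overline\eta(A^+)\right).$$
One more use of (\ref{3.3}), for $D_\fl^+$ itself, gives (\ref{2.13}).

Now let $V$ be elliptic. Under (\ref{3.9}), $V^{\oplus2k}=q_*(q^*V)^{\oplus k}$. By (\ref{3.3}) and Proposition \ref{smooth},
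\begin{align}\label{3.12}
2k\ind D_V^+-2kI=k\left(\ind(\widehat Q|_{q^*V})-\ind(\widehat Q|_{W^+})\right).
\end{align}
Let $\Sigma$ be a pseudodifferential operator of order zero on $\hZ$ with symbol $\sigma_V$. By the definition of $\sigma_V$, the operators $\widehat Q\Sigma$ and $\widehat Q|_{q^*V}$ have the same principal symbol. The bracket in (\ref{3.12}) is thus $\ind\sigma_V$, which proves (\ref{2.14}).\ \ Q.E.D.

\section{Applications to ${\bf Z}/2$ harmonic spinors}

We apply (\ref{2.14}) to the local condition that arises when the branching locus is moved, first in dimension four and then along loops in dimension three.

\subsection{The index in dimension four}

Let $X$ be an oriented four-manifold. Suppose that $S$ is the complexification of a real Clifford module, with $S^\pm$ of rank four and graded by the volume element. An example is the tensor product of the spinor bundle with an ${\rm SU}(2)$ bundle. Then $\alpha$ has degree zero part $2$ and no part of degree two.

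A {\it leading term} is a smooth family, parametrized by $Z$, of real sections of $S^+\otimes\fl$ on the normal fibers of the form
\begin{align}\label{4.1}
\Phi_0=z^{1/2}s+\overline z^{1/2}\,\overline s,\qquad\omega s=s.
\end{align}
It is {\it non-degenerate} if $s$ has no zeros. A ${\bf Z}/2$ harmonic spinor begins with such a term along $Z$. The derivatives of $\Phi_0$ in normal directions belong to $r^{-1/2}\check S^+$, and in the non-degenerate case they span a subbundle $V\subset\check S^+$ of rank two. Since $V$ is invariant under conjugation, $\ind D_V^+$ is also the real index of the underlying real operator.

\begin{cor}\label{four}
For a non-degenerate leading term, $V$ is elliptic and
\begin{align}\label{4.2}
\ind D_V^+=\ind D^++\frac54\,Z\cdot Z+\frac12\,\chi(Z).
\end{align}
Here $Z\cdot Z=\int_Ze$ is the normal Euler number, $\chi(Z)$ is the Euler characteristic, and $Z$ need not be orientable.
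\end{cor}

{\it Proof.} On $\hZ$ we have $q^*V=L\oplus\overline L$, where $L\subset W^+$ is spanned by $r^{1/2}\partial_z\Phi_0$. The map $\partial_z\mapsto r^{1/2}\partial_z\Phi_0$ is an isomorphism $q^*N\simeq L$.

The operator $J^{-1}c(\xi)$ is real and skew-symmetric, so $a(\xi)w$ is orthogonal to $\overline w$ for every $w$. Hence $a(\xi)$ maps $\overline L$ isomorphically onto the orthogonal complement $L^\perp$ of $L$ in $W^+$. For $|\xi|=1$ we have $E(\xi)=\{w+a(\xi)w:w\in W^+\}$. It follows that $V$ is elliptic and that
$$\sigma_V={\rm Id}_L\oplus\left(-a(\xi):\overline L\to L^\perp\right).$$

Orient $\hZ$ by the orientations of $X$ and $q^*N$, and let $f_1,f_2$ be an oriented frame. The grading of $S$ is given by $i\,c(f_1)c(f_2)\,\omega$. On $\overline L$ the grading is $+1$ and $\omega=-1$, so $c(f_2)=-i\,c(f_1)$ there. The second summand of $\sigma_V$ is therefore isomorphic to the symbol of $\partial$ acting on $\overline L$. By the Riemann-Roch theorem,
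$$\ind\sigma_V=\deg L+\tfrac12\chi(\hZ)=2\,Z\cdot Z+\chi(Z).$$
Since $I=\ind D^++\frac14Z\cdot Z$, formula (\ref{4.2}) follows from (\ref{2.14}).\ \ Q.E.D.

\subsection{Spectral flow in dimension three}

Let $\Upsilon$ be a closed oriented three-manifold. A {\it configuration} on $\Upsilon$ consists of a metric, a real Clifford module of rank four with connection, a link, a line bundle ramified along it, and a non-degenerate leading term (\ref{4.1}). As above, the leading term defines an elliptic subbundle $V$. It satisfies $JV=V^\perp$, and the resulting operator $D_V$ is self-adjoint with compact resolvent. This is the Lagrangian condition of \cite{T1,P,BW}.

A smooth loop of configurations determines data as in Section 4.1 on $X=S^1\times\Upsilon$, with $Z$ the surface swept out by the link. We orient $X$ so that the Clifford module of the loop becomes $S^+$. Let $D_t$ be the unramified Dirac operators on $\Upsilon$, and let ${\rm sf}$ count eigenvalues crossing zero upwards.

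\begin{cor}
For every smooth loop of configurations,
\begin{align}\label{4.3}
{\rm sf}(D_{V_t})-{\rm sf}(D_t)=\frac54\,Z\cdot Z.
\end{align}
If $\Upsilon$ is a rational homology sphere, this number is zero. The difference of the two spectral flows along a path of configurations then depends only on its end points.
\end{cor}

{\it Proof.} Cut $S^1$ at a point. Pull the data back by an isotopy of $\Upsilon$ and trivialize the bundles in $t$, so that the link, its tubular coordinates and the Clifford multiplication along it are constant. The space $\cH$ of the slices is then independent of $t$.

View $X$ as the resulting mapping torus, with the metric $dt^2+g_t$. Up to terms of order zero, its Dirac operator is $c(\partial_t)(\partial_t+D_t)$. The domain of $D_V^+$ consists of the sections that are $H^1$ in $t$ with values in $L^2$, and $L^2$ in $t$ with values in the domain of $D_{V_t}$.

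Choose unitary automorphisms $h_t$ of $\check S$ with $h_0=1$ and $h_tV_0=V_t$. Conjugation by $u(r)\mapsto h_{t\chi(r)}u(r)$ on the mode $m=0$, with $0\leq\chi(r)\leq1$ the cut-off function, makes the domains of the $D_{V_t}$ constant. It changes $\partial_t$ by a bounded operator. The equality of index and spectral flow \cite{APS,RS} now gives ${\rm sf}(D_{V_t})=\ind D_V^+$ and ${\rm sf}(D_t)=\ind D^+$. The components of $Z$ are tori and Klein bottles, so (\ref{4.3}) follows from (\ref{4.2}).

Up to sign, $Z\cdot Z$ is the total twisting acquired by a framing of the link as it is carried around the loop. In a rational homology sphere, the sum of the self-linking numbers of the framed components is an isotopy invariant, so this twisting is zero.\ \ Q.E.D.

\end{document}
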